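\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Gapless Lattice Models with ${\cal N}=2$ Supersymmetry in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\smallskip
We prove that the supersymmetric model of hard-core fermions of
Fendley, Schoutens and de Boer is gapless on every Bravais lattice in
every dimension, and on the honeycomb, kagome, diamond and pyrochlore
lattices. Precisely, on a large torus of $N$ cells and shortest period
$L$, with coprime sides or helical boundary conditions, consecutive
levels are at most $O(\log N/L)$ apart throughout the spectrum,
starting from the ground states. The proof does not use
integrability. It combines a Witten index twisted by a translation
with a Lieb-Schultz-Mattis theorem, which we establish for a gap at
any energy and with any number of states below it. We also treat the
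supersymmetric dimer models, and show that the two-species chain has a
gap of at most $8\pi^2/N$.
\end{abstract}


\maketitle

Supersymmetry is a very effective way of counting the ground states of
strongly interacting lattice fermions. In this paper we show that it
can also force the existence of low-lying excited states. Fendley,
Schoutens and de Boer \cite{FSB} defined a supersymmetric model on an
arbitrary graph, and found from the Bethe ansatz that on the chain it
is critical. We prove that the absence of a gap extends to the square,
triangular, cubic and many other lattices, where no exact solution is
known.

We first recall the model. A fermion $c_i$ lives on each site, with
$n_i=c_i^\dagger c_i$ and $F=\sum_i n_i$. A configuration is allowed
if no two adjacent sites are occupied. Let ${\cal P}_{<i>}$ be the
product of $1-n_j$ over the neighbors $j$ of $i$. The supercharges
$Q^+=\sum_i c_i^\dagger{\cal P}_{<i>}$ and $Q^-=(Q^+)^\dagger$ square
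to zero, and $H=\{Q^+,Q^-\}\ge0$ is
\begin{equation}
H=\sum_{\langle ij\rangle}
\left({\cal P}_{<i>}c_i^\dagger c_j{\cal P}_{<j>}+{\rm h.c.}\right)
+\sum_i{\cal P}_{<i>}.
\label{ham}
\end{equation}
Each term conserves $F$ and preserves the space of allowed states. We
write ${\cal H}_f$ for the allowed states with $F=f$, and $\tr_f$ for
the trace over them.

By a lattice we mean a graph of finite degree on which ${\mathbb Z}^d$
acts freely by translations, with $b$ sites per cell. It is a Bravais
lattice if $b=1$ and it has at least one bond; the bonds may have any
finite range. We obtain a torus by identifying sites which differ by an
element of a sublattice $\Lambda\subset{\mathbb Z}^d$. It has $N\ge2$
cells, and $L$ denotes the length of the shortest non-zero vector of
$\Lambda$. The group $G={\mathbb Z}^d/\Lambda$ acts by
$T_gc_iT_g^{-1}=c_{i+g}$ and $T_g|0\rangle=|0\rangle$.
On allowed states $Q^-$ acts as $\sum_ic_i$, whose norm is
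$\sqrt{bN}$. Thus the largest eigenvalue of $H$ is $bN$, the energy of
the empty state $|0\rangle$.

We call the torus cyclic if $G$ is cyclic, and then write $T$ for the
translation by a generator. All rings are cyclic, and so are all tori
with pairwise coprime sides. A box with arbitrary sides
$L_1,\dots,L_d$ gives a cyclic torus under the helical boundary
conditions $L_je_j\equiv e_{j+1}$ for $j<d$, and $L_de_d\equiv0$
\cite{YO}. In that case $L\ge\min_jL_j-1$.

Much is known about the ground states of (\ref{ham}) in two
dimensions, whose number often grows exponentially with the area
\cite{FS,vE,Jonsson}. Results on the excitations are mostly for
one-dimensional geometries. They include the integrable chains
\cite{FSB,FNS,Huijse}, a triangular ladder which maps onto the chain
\cite{HMMSV}, and numerical evidence for criticality on square-lattice
ladders \cite{HHFS,Bauer}. Huijse, Halverson, Fendley and Schoutens
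\cite{HHFS} argued that the square lattice has gapless edge modes, and
left open whether it, or the triangular lattice, has gapless modes
without an edge.

Our main result is the following. {\em Consider (\ref{ham}) on a
Bravais lattice, or on the honeycomb, kagome, diamond or pyrochlore
lattice. There is a constant $\kappa$, depending only on the lattice,
with this property. On every cyclic torus for which
\begin{equation}
\delta\equiv\kappa\,\frac{\log N}{L}\le1,
\label{delta}
\end{equation}
and for every energy $0\le E<bN$, some sector ${\cal H}_f$ contains
both a level at or below $E$ and a level in $(E,E+\delta)$.}

Taking $E=0$, there is a zero-energy ground state, and an excited state
with the same fermion number and energy less than $\delta$. Moreover,
there are at least $\lfloor E/\delta\rfloor$ distinct levels in
$(0,E]$. One therefore cannot recover a gap by declaring some number
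of low-lying states to be approximate ground states. For tori whose
sides grow in proportion, $\delta=O(\log L/L)$, and the levels fill out
the whole half-line $[0,\infty)$.

To see the mechanism, consider the chain with $N$ divisible by six. It
has two ground states, with $f=N/3$ and translation eigenvalues
$e^{\pm i\pi/3}$ \cite{FSB}. Threading a quantum of flux through the
ring multiplies such an eigenvalue by $e^{\pm2\pi if/N}$. If there
were a gap, the ground states would be permuted by this operation, so
there would be a third one with eigenvalue $-1$, and the three
eigenvalues would add up to zero. Instead they add up to one. We now
show that this mismatch is required by supersymmetry.

Let $P$ project onto the states of energy at most $E$, where $E\ge0$.
The Witten index \cite{Witten} twisted by a translation is
\begin{equation}
W_g=\tr\left[(-1)^FT_gP\right].
\label{index}
\end{equation}
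On an eigenspace of positive energy, $Q^++Q^-$ is invertible, commutes
with $T_g$, and anticommutes with $(-1)^F$. Such an eigenspace does
not contribute, so $W_g$ is independent of $E$ and may be computed
with $P=1$. Only configurations invariant under $g$ then count. When
$g$ generates $G$, each of these is a union of orbits of $N$ sites. A
filled orbit gives a factor $(-1)^N$ from $(-1)^F$, and a factor
$(-1)^{N-1}$ from the cyclic permutation of its fermions. Hence
\begin{equation}
\sum_f(-1)^f\tr_f(TP)=\sum_{\rm invariant}(-1)^{\#\,{\rm filled\ orbits}}.
\label{orbits}
\end{equation}
A Bravais lattice has a single orbit, which the hard cores forbid us
to fill, so the right-hand side is $1$. For $E<N$ the empty state is
not in the range of $P$. It follows that for every $0\le E<N$,
\begin{equation}
\tr_f(TP)\ne0\quad\hbox{for some } 0<f<N.
\label{nonzero}
\end{equation}

The second ingredient has nothing to do with supersymmetry. {\em Let
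$H$ be any translation-invariant sum of finite-range Hermitian terms,
each conserving $F$ and preserving a translation-invariant space of
allowed configurations. There is a constant $\kappa$, depending only
on $d$, $b$ and the local terms, such that on any torus obeying
(\ref{delta}) the following holds. If $H$ has no eigenvalue in
$(E,E+\delta)$ on ${\cal H}_f$, then}
\begin{equation}
\tr_f(T_gP)=0\quad\hbox{\em unless } fg=0 \hbox{ \em in } G.
\label{flux}
\end{equation}
For a generator $g$, the condition $fg=0$ means that $N$ divides $f$.
The sector in (\ref{nonzero}) therefore has a level in $(E,E+\delta)$,
which is our main result for Bravais lattices. We return to the other
lattices after proving (\ref{flux}).

Eq.~(\ref{flux}) belongs to the family of Lieb-Schultz-Mattis theorems
\cite{LSM}. The flux argument is due to Oshikawa \cite{Oshikawa}, and
the bound $\log L/L$ above a unique ground state to Hastings
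\cite{Hastings,NS}. The closest earlier result is that of Bachmann,
Bols, De Roeck and Fraas \cite{BBDF}. They treat a group of lowest
states whose number is independent of $L$, and whose spread in energy
is less than half the gap above them. We can assume neither: the rank
of $P$ may be exponential in $N$, and $E$ may be extensive.

For ground states in one dimension the original twist of \cite{LSM}
suffices, and gives a bound without the logarithm. Let $x_i$ be the
cell containing site $i$, and let $\sigma$ be the sum of $(x_i-x_j)^2$
over the bonds, per cell. The operator
$Z=\exp(2\pi i\sum_jx_jn_j/N)$ obeys $TZT^{-1}=e^{-2\pi iF/N}Z$.
Conjugating by $Z$ multiplies the hopping amplitudes by
$e^{\pm2\pi i(x_i-x_j)/N}$. Since each bond term in (\ref{ham}) has
norm at most one,
$$\|Z^\dagger HZ+ZHZ^\dagger-2H\|\le4\pi^2\sigma/N.$$
As $H\ge0$, the state $Z\psi$ has mean energy at most $4\pi^2\sigma/N$
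for every ground state $\psi$. Suppose ${\cal H}_f$ had no positive
level this low. With $E=0$, the map $PZ$ would then be injective on the
ground states in ${\cal H}_f$, and so bijective. It multiplies the
eigenvalues of $T$ by $e^{-2\pi if/N}$, which forces $\tr_f(TP)=0$ for
$0<f<N$. Thus whenever (\ref{nonzero}) holds at $E=0$, the gap in that
sector obeys
\begin{equation}
\Delta\le4\pi^2\sigma/N.
\label{onedim}
\end{equation}

We now prove (\ref{flux}) in general, beginning with some conventions.
The letters $C$ and $c$ denote positive constants independent of
$\kappa$, $f$, $E$ and the torus. We call a quantity moderate if its
norm is at most $N^C$, and negligible if its norm is at most
$N^{C-c\kappa}$. We write $A\approx B$ when $A-B$ is negligible. Since
$\kappa\log N\le L\le N$, the quantities $L$, $1/\delta$ and $\|H\|$
are moderate, while $e^{-cL}$ is negligible. A negligible quantity
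stays so when multiplied by a moderate one, or when its square root is
taken. We do this a fixed number of times, so for large $\kappa$ every
negligible quantity below is smaller than $\delta/4$. Large $\kappa$
also makes $L$ larger than any given constant. Relations involving $P$
are understood on ${\cal H}_f$. All operator estimates are in operator
norm, so the rank of $P$ never enters.

The dual lattice $\Lambda^*$ is generated by vectors $k$ with
$|k|\le d/L$. For a rectangular torus these are the $e_j/L_j$. In
general, Banaszczyk's theorem \cite{Ban} says that the closed balls of
radius $d/2L$ around the points of $\Lambda^*$ cover ${\mathbb R}^d$.
As ${\mathbb R}^d$ is connected, any two points of $\Lambda^*$ are
joined by a chain of intersecting balls, which gives the claim. It is
therefore enough to prove, for each such $k\ne0$, that
\begin{equation}
\tr_f(T_gP)=e^{-2\pi if\,k\cdot g}\,\tr_f(T_gP).
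\label{shift}
\end{equation}

Give a site in the cell $x_i$ the coordinate $u_i=k\cdot x_i$ modulo
one. A slab is the set of sites with $u_i$ in a given arc of the
circle. An operator lives in a slab if it is in the algebra generated
by the $n_i$ and the terms of $H$ contained in that slab. Such an
operator preserves ${\cal H}_f$, conserves the number of fermions in
the slab, and commutes with operators living in disjoint slabs. Put
$\epsilon=1/100$. For large $L$, each term of $H$ extends over at most
$\epsilon/2$ in $u$.

Write $A(t)=e^{itH}Ae^{-itH}$. The Lieb-Robinson bound \cite{LR,NSY}
states that for even operators supported a distance $\ell$ apart,
$$\|[A(t),B]\|\le CN\|A\|\,\|B\|\,e^{v|t|-\ell},$$
with $v$ a constant. The same holds if $H$ is replaced by a sum of
some of its terms. Let $A$ be moderate and live in a slab, and let
$H_{\rm loc}$ be the sum of the terms in that slab widened by
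$\epsilon$ on both sides. The omitted terms are at least
$\epsilon L/2d$ away from $A$, so Duhamel's formula gives
\begin{equation}
A(t)\approx e^{itH_{\rm loc}}Ae^{-itH_{\rm loc}},\qquad
|t|\le t_0\equiv\frac{\epsilon L}{4dv}.
\label{local}
\end{equation}

We shall integrate over time against the function
$$\phi(t)=\frac{\sin2\eta t}{\pi t}
\left(\frac{\sin(\eta t/p)}{\eta t/p}\right)^{p},$$
where $\eta=\delta/8$ and $p=\lfloor\eta t_0/e\rfloor\ge2$. The second
factor is the characteristic function of a probability density on
$[-\eta,\eta]$. Hence
\begin{equation}
\int dt\,\phi(t)e^{i\nu t}=
\begin{cases}1&|\nu|\le\eta,\\ 0&|\nu|\ge3\eta.\end{cases}
\label{filter}
\end{equation}
We have $|\phi|\le1$ everywhere, and
$|t\phi(t)|\le e^{-p}(t_0/|t|)^p$ for $|t|\ge t_0$, with $e^{-p}$
negligible. Thus $\int dt\,(1+|t|)|\phi(t)|$ is moderate, and the part
from $|t|>t_0$ is negligible. Under such integrals we may therefore use
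(\ref{local}) for all $t$.

The heart of the proof is that two distant operators cannot cancel
each other's transitions across a gap. The first version of this is as
follows. {\em Let $A_1$ and $A_2$ be moderate Hermitian operators living
in the slabs $|u|\le1/8$ and $|u-1/2|\le1/8$. Then}
\begin{equation}
[A_1-A_2,P]\approx0\quad\Longrightarrow\quad[A_1,P]\approx0.
\label{sum}
\end{equation}
The idea is that a transition which can be made in either slab is
invisible to every local term of $H$, and so cannot change the energy.

To prove it, divide the levels in ${\cal H}_f$ into a moderate number
of groups, each of width at most $\eta/2$. Let $\Pi$ project onto a
group below the gap, containing a level $\alpha\le E$. Let $\Pi'$
project onto a group above it, containing a level $\beta\ge E+\delta$.
It suffices to show that $\Pi'A_1\Pi\approx0$. Define
$$\tilde A_j=\int dt\,\phi(t)\,e^{-i(\beta-\alpha)t}A_j(t).$$
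By (\ref{filter}), $\Pi'\tilde A_1\Pi=\Pi'A_1\Pi$, and $\tilde A_j$
raises the energy by $\beta-\alpha$ up to an error of $3\eta$. Put
$\rho=\|\tilde A_1\Pi\|$, and choose a unit vector $\psi=\Pi\psi$ such
that $\xi=\tilde A_1\psi$ has norm $\rho$.

The vectors $\tilde A_j\psi$ contain only energies within $4\eta$ of
$\beta$, so they lie entirely above the gap. The vectors
$\tilde A_j^\dagger\xi$ contain only energies within $7\eta$ of
$\alpha$, so they lie entirely below it. Because $P$ commutes with $H$,
the hypothesis gives $(1-P)(\tilde A_1-\tilde A_2)P\approx0$. This
relation and its adjoint now yield
$$\tilde A_2\psi\approx\xi,\qquad
\tilde A_2^\dagger\xi\approx\tilde A_1^\dagger\xi.$$
By (\ref{local}), each $\tilde A_j$ lives in its slab widened by
$\epsilon$, up to a negligible error. No term of $H$ meets both widened
slabs, so we can write $H-\alpha=H_1+H_2$ with $H_j$ moderate and
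$[H_j,\tilde A_j]\approx0$. For $j=1,2$ we then have
\begin{align*}
\langle\xi,H_j\xi\rangle&\approx\langle\xi,H_j\tilde A_j\psi\rangle
\approx\langle\tilde A_j^\dagger\xi,H_j\psi\rangle\\
&\approx\langle\xi,\tilde A_1H_j\psi\rangle.
\end{align*}
Adding the two relations gives
$$\langle\xi,(H-\alpha)\xi\rangle\approx
\langle\xi,\tilde A_1(H-\alpha)\psi\rangle.$$
The left-hand side is at least $\delta\rho^2$. The vector
$(H-\alpha)\psi$ is in the range of $\Pi$ and has norm at most
$\eta/2$, so the right-hand side has modulus at most $\eta\rho^2/2$.
Therefore $\rho$ is negligible, which proves (\ref{sum}).

The second version concerns products. {\em Let $B_1$ and $B_2$ be
unitaries living in the slabs $|u|\le1/10$ and $|u-1/2|\le1/10$. Then}
\begin{equation}
[B_1B_2,P]\approx0\quad\Longrightarrow\quad[B_1,P]\approx0.
\label{product}
\end{equation}
For a narrow group of lowest states this is derived in \cite{BBDF}
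from the clustering of correlations, which is not available at a
general energy.

Put $R=B_1B_2$ and $V_j=B_j^\dagger HB_j-H$. The $V_j$ live in the two
slabs of (\ref{sum}), and $V_1+V_2=R^\dagger HR-H$ commutes with $P$
up to a negligible error. Hence $[V_1,P]\approx0$, and so
$[H',P]\approx0$ for $H'=B_1^\dagger HB_1$. The operator $H'$ has the
same gap as $H$, and $P'=B_1^\dagger PB_1$ projects onto its states
below the gap. The identity
$$(1-P')PP'=\int_0^\infty\! dt\,e^{-tH'}(1-P')[H',P]P'e^{tH'}$$
shows that $\|[P,P']\|\le\|[H',P]\|/\delta$, which is negligible. Thus
$(PP'P)^2\approx PP'P$, and each eigenvalue of $PP'P$ on the range of
$P$ is negligibly far from $0$ or from $1$.

Suppose one of them is near $0$. Its unit eigenvector obeys
$P\psi=\psi$ and $PB_1\psi\approx0$. Let $\psi_j=R^j\psi$ for
$0\le j<M$, where $M=\lfloor4\|H\|/\delta\rfloor+1$ is moderate. Since
$[R,B_1]=0$ and $[R^j,P]\approx0$, we have $P\psi_j\approx\psi_j$ and
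$PB_1\psi_j\approx0$. So $B_1$ lifts every $\psi_j$ across the gap,
and $\langle\psi_j,V_1\psi_j\rangle\ge\delta/2$. On the other hand,
$B_2$ commutes with $V_1$ and $B_1$, so the sum over $j$ telescopes:
$$\sum_{j=0}^{M-1}\langle\psi_j,V_1\psi_j\rangle
=\langle\psi,(B_1^{-M}HB_1^M-H)\psi\rangle\le2\|H\|.$$
This contradicts $M\delta/2>2\|H\|$. All the eigenvalues are therefore
near $1$, so that $(1-P')P\approx0$. Projectors of equal finite rank
obey $\|P-P'\|=\|(1-P')P\|$, and (\ref{product}) follows.

We can now thread the flux. For real $s$, let $u_i^{(s)}$ be the
representative of $u_i$ in $[s,s+1)$, and put
$X_s=\sum_iu_i^{(s)}n_i$. We think of $s$ as the position of a cut in
the torus. For $0\le s'-s\le1$, the operator $F_{s,s'}=X_{s'}-X_s$
counts the fermions in the slab $[s,s')$. Let $H^{(s)}$ be the sum of
the terms in the slab $|u-s|\le2\epsilon$. The current through the cut
is $J_s=i[H^{(s)},F_{s,s+1/2}]$, and it lives in $|u-s|\le\epsilon$.
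Call two cuts distant if $1/4\le s'-s\le3/4$. For these, conservation
of $F$ by each term gives $i[H,F_{s,s'}]=J_s-J_{s'}$.

Following \cite{BBDF}, we dress the charge in the slab so that it
preserves $P$. The Hermitian operator
$$K_s=\int dt\,\phi(t)\int_0^tdt'\,e^{it'H^{(s)}}J_s\,e^{-it'H^{(s)}}$$
lives in $|u-s|\le2\epsilon$. By (\ref{local}) and $\int\phi=1$,
\begin{equation}
F_{s,s'}+K_s-K_{s'}\approx\int dt\,\phi(t)F_{s,s'}(t)
\label{dressed}
\end{equation}
for distant cuts. The right-hand side commutes with $P$ exactly, by
(\ref{filter}) and $3\eta<\delta$.

Let $F_s^+=F_{s,s+1/10}$ and $F_s^-=F_{s-1/10,s}$. For
$0\le\theta\le2\pi$ define
\begin{align*}
Y_s(\theta)&=e^{i\theta F_s^+}e^{-i\theta(F_s^++K_s)}\\
&=e^{-i\theta F_s^-}e^{i\theta(F_s^--K_s)}.
\end{align*}
The two expressions agree because $F_s^++F_s^-$ commutes with $K_s$.
The unitary which inserts a flux $\theta$ at the cut $s$ is
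$U_s(\theta)=e^{i\theta X_s}Y_s(\theta)$. For distant cuts, use the
first expression for $Y_s$ and the second for $Y_{s'}$. This gives
\begin{align}
U_{s'}(\theta)^\dagger U_s(\theta)
&=Y_{s'}(\theta)^\dagger e^{-i\theta F_{s,s'}}Y_s(\theta)\nonumber\\
&=e^{-i\theta(F_{s,s'}+K_s-K_{s'})},
\label{twocuts}
\end{align}
since $F_s^++K_s$, $F_{s'}^--K_{s'}$ and $F_{s,s'}-F_s^+-F_{s'}^-$
live in disjoint slabs. By (\ref{dressed}), the operator
(\ref{twocuts}) commutes with $P$ up to a negligible error.

We draw two conclusions about the projectors
$P_s(\theta)=U_s(\theta)PU_s(\theta)^\dagger$. The first is that
$P_s(\theta)\approx P_{s'}(\theta)$ for distant cuts. This extends to
all pairs of cuts, because $P_{s+1}(\theta)=P_s(\theta)$, and any two
points of the circle are both distant from some third one. A
translation simply moves the cut: with $a=k\cdot g$,
\begin{equation}
T_gX_sT_g^{-1}=X_{s+a}-aF,\qquad T_gY_sT_g^{-1}=Y_{s+a}.
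\label{translate}
\end{equation}
Hence, uniformly in $g$ and $\theta$,
\begin{equation}
T_gP_0(\theta)T_g^{-1}=P_a(\theta)\approx P_0(\theta).
\label{invariant}
\end{equation}
The second conclusion concerns $\theta=2\pi$, where
$e^{-2\pi iF_{s,s'}}=1$. Then (\ref{twocuts}) for the cuts $0$ and
$1/2$ is the product of $B_1=Y_0(2\pi)$ and $B_2=Y_{1/2}(2\pi)^\dagger$.
So (\ref{product}) applies, and gives
\begin{equation}
P_0(2\pi)\approx ZPZ^\dagger,\qquad Z=e^{2\pi iX_0}.
\label{end}
\end{equation}
By (\ref{translate}), $T_gZ=e^{-2\pi if\,k\cdot g}ZT_g$ on
${\cal H}_f$. In particular $ZPZ^\dagger$ commutes with all
translations.

It remains to remove the errors. Consider the continuous path of
Hermitian operators $N^{-1}\sum_gT_gP_0(\theta)T_g^{-1}$, followed by
the straight line from its endpoint to $ZPZ^\dagger$. The path starts
at $P$ and commutes exactly with the translations. By (\ref{invariant})
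and (\ref{end}), every operator on it is within less than $1/2$ of a
projector, so $1/2$ is never an eigenvalue. In each momentum sector,
the number of eigenvalues above $1/2$ is therefore constant. Thus $P$
and $ZPZ^\dagger$ contain each momentum equally often, and
$$\tr_f(T_gP)=\tr_f(Z^\dagger T_gZP)
=e^{-2\pi if\,k\cdot g}\tr_f(T_gP).$$
This is (\ref{shift}), and the proof of (\ref{flux}) is complete.

We turn to lattices with several sites per cell, where we need only
establish (\ref{nonzero}) for $0\le E<bN$. Suppose that no allowed
configuration has more than $N$ fermions, and that no two with exactly
$N$ differ by the position of a single fermion. In such a close-packed
configuration nothing can hop, and ${\cal P}_{<i>}=1$ precisely on the
occupied sites, so $H=N$ on ${\cal H}_N$. Let $m$ of these
configurations be translation invariant. The right-hand side of
(\ref{orbits}) is then $1-m$. For $E<bN$, the sectors $f=0$ and $f=N$
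together contribute $0$ to the left-hand side if $E<N$, and $-m$
otherwise. Provided $m\ne1$, neither equals $1-m$. Then
(\ref{nonzero}) holds, and with it the main result.

The honeycomb and diamond lattices are connected, regular and
bipartite, with $2N$ sites. Counting bonds shows that an allowed
configuration has at most $N$ fermions, and that one with $N$ touches
every bond. It must then fill one of the two sublattices, so $m=2$.

In the supersymmetric dimer models of \cite{FSB}, the fermions sit on
the bonds of a lattice and may not share an endpoint. On a Bravais
lattice there are at most $N/2$ dimers, so $m=0$ and the main result
holds for all of these models as well. On a lattice with two sites per
cell there are at most $N$ dimers. A configuration with $N$ is a
perfect matching, and is determined by any $N-1$ of its dimers. For the
honeycomb and diamond lattices the invariant matchings are given by the
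bond directions, so $m=3$ and $m=4$. These two dimer models are
precisely (\ref{ham}) on the kagome and pyrochlore lattices, which
completes the proof of the main result.

For dimers on the 2-leg ladder with $N\ge3$ rungs, we take $T$ to be a
shift by one rung combined with an exchange of the legs. The ring is
then the periodic ladder for even $N$, and the M\"obius ladder for odd
$N$. The matching by rungs and the two staggered matchings are
invariant, so $m=3$. Here $\sigma=4$, and (\ref{onedim}) gives
$\Delta\le16\pi^2/N$.

The two-species chain of \cite{FSB} is the model (\ref{ham}) on the
sites of the 2-leg ladder, with one leg for each species. It was
conjectured there to have a superconformal limit with $c=3/2$, for
which there is strong numerical support \cite{Bauer}. We now use the
ordinary translation. A configuration with $N$ fermions must alternate
between the legs, so $m=0$, while $\sigma=2$. For every $N\ge3$ this
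model therefore has
$$\Delta\le8\pi^2/N,$$
in agreement with the scaling of a conformal theory. Likewise
(\ref{onedim}) applies to every chain with uniform exclusions of finite
range, including the zigzag ladder of \cite{HHFS}.

The argument is not tied to the supercharge of (\ref{ham}). Take any
translation-invariant supercharge with $[F,Q^+]=Q^+$ whose Hamiltonian
meets the hypotheses of (\ref{flux}), on any torus obeying
(\ref{delta}), and any $g$ with $W_g\ne0$. Comparing (\ref{index})
with (\ref{flux}) gives a level in $(E,E+\delta)$ whenever $E\ge0$
lies below all the levels with $fg=0$. Gaplessness can also be enforced
by anomalies, or by suitable combinations of symmetries \cite{WS,AO}.
Here it is enforced by an index which is found by counting a few
classical configurations.

We finally note the limits of these results. They concern the spectra
of finite tori, and rule out a gap uniform in the size of the system.
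They do not settle the unshifted $L\times L$ torus, on which
(\ref{flux}) says nothing when $L$ divides $f$. Nor do they say that
every ground state is critical: gapped and gapless sectors coexist
already on a triangular ladder \cite{HMMSV}. Whether the soft modes in
two and three dimensions are extended waves or mobile defects, and
which field theory describes them, remain open questions.

\end{document}
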